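\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pp}{\partial}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\sa}{\mathsf{a}}
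\newcommand{\sM}{\mathsf{M}}
\newcommand{\jx}{\langle x\rangle}
\allowdisplaybreaks

\title[A short proof of compactness for constant $Q_{2N}$-curvature]{A short proof of sharp compactness \\ for the constant $Q_{2N}$-curvature problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Gong, Kim and Wei determined, for every $N\ge1$, the dimensions in which the positive solutions of the constant $Q_{2N}$-curvature equation form a compact set when the Green function and its mass are positive.
We give a shorter proof of their compactness theorem in its full range.

The Pohozaev quadratic form of a metric perturbation is a sum of copies of one scalar form.
We evaluate this form on Ricci-flat deformations, where the GJMS operator is a power of the Laplacian.
Its positivity reduces to that of one explicit matrix governed by a first-order recurrence.
Elementary inequalities settle all cases with $n\le2N+16$, and a numerical table settles the remaining $35$ pairs $(N,n)$.
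The blow-up analysis involves only the highest bubble and one application of the Pohozaev identity to it.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
We give a new proof of the compactness theorem of Gong--Kim--Wei \cite{GKW} for constant $Q$-curvature equations of arbitrary even order.

Let $(M^n,g)$ be a closed connected smooth manifold, let $N\ge1$ be an integer with $n>2N$, and let $P_g$ be the GJMS operator \cite{GJMS} with principal part $(-\Delta_g)^N$.
Throughout the paper,
\[
v:=\frac n2,\qquad \sigma:=\frac{n-2N}{2},\qquad p:=\frac{n+2N}{n-2N}.
\]
Conformal metrics of constant positive $Q_{2N}$-curvature correspond to positive solutions of
\begin{equation}\label{eq:main}
P_gu=\kappa u^p\quad\text{on }M,\qquad\kappa>0.
\end{equation}

\medskip
\noindent\textbf{Main results.}
Let $\cZ$ be the set of points where the Weyl tensor and its covariant derivatives of order at most $\sigma-2$ vanish; thus $\cZ=M$ if $\sigma<2$.
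Fix a smooth family of conformal-normal metrics $g_\xi=\Lambda_\xi^{2/\sigma}g$ as in \cite[Theorem 5.1]{LP}.
This means that $\Lambda_\xi(\xi)=1$, $d\Lambda_\xi(\xi)=0$, and $\det g_\xi=1+O(|x|^{n+5})$ in $g_\xi$-normal coordinates at $\xi$.
Write $G_g$ for the Green function of $P_g$ and $\gamma|x|^{-2\sigma}$ for the fundamental solution of $(-\Delta)^N$.
The \emph{mass} at $\xi\in\cZ$ is, as in \cite[Definition 2.1]{GKW},
\begin{equation}\label{eq:mass}
m_g(\xi):=\lim_{r\downarrow0}\left(\frac1{|\Ss^{n-1}|}\int_{\Ss^{n-1}}G_{g_\xi}(\xi,r\theta)\,d\theta-\gamma r^{-2\sigma}\right).
\end{equation}
The dimension range is
\begin{equation}\label{eq:range}
2N<n\le
\begin{cases}
24&\text{for }N=1,\\
2N+20&\text{for }N=2,3,\\
2N+19&\text{for }N=4,5,\\
2N+18&\text{for }N=6,7,8,\\
2N+17&\text{for }9\le N\le17,\\
2N+16&\text{for }N\ge18.
\end{cases}
\end{equation}

\begin{theorem}[{\cite[Theorem 1.1]{GKW}}]\label{thm:main}
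Let $N,n$ satisfy \eqref{eq:range}.
Suppose that $\ker P_g=0$, that $G_g>0$ off the diagonal, and that $m_g>0$ on $\cZ$.
For each $\kappa>0$, the positive solutions of \eqref{eq:main} lie between two positive constants and form a compact subset of $C^k(M)$ for every $k\ge0$.
\end{theorem}

The dimension restriction enters only through the next statement, which is our version of \cite[Theorem 1.2]{GKW}.
Let $\fJ_d$ consist of the symmetric two-tensors $K$ on $\R^n$ whose components are homogeneous polynomials of degree $d$ and which satisfy $\tr K=0$ and $K(y)y=0$.
The Pohozaev quadratic form $\cP_R$, cut off at radius $R$, is defined in \eqref{eq:PR}.

\begin{theorem}\label{thm:coercive}
Let $N,n$ satisfy \eqref{eq:range}.
There are $c,R_0>0$ such that, for $R\ge R_0$ and $K=\sum_{2\le d\le\sigma}K_d$ with $K_d\in\fJ_d$,
\[
\cP_R(K)\ge c\Bigl(\sum_{2\le d<\sigma}|K_d|^2+|K_\sigma|^2\log R\Bigr).
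\]
Here and below, terms of degree $\sigma$ are omitted unless $\sigma$ is an integer at least two.
\end{theorem}

\medskip
\noindent\textbf{Geometric method.}
The proof in \cite{GKW} takes the Hessian of total $Q_{2N}$-curvature from an ambient metric calculation in \cite{GKWnon}.
It splits metric perturbations into tensor, vector and scalar sectors and computes their transverse-traceless (TT) projections.
A computer algebra program then certifies $430$ pivots of $218$ matrices over $\mathbb Q(N)$.
We replace these steps by three observations.

First, a polynomial perturbation has a polynomial TT representative, and the Cartesian components of this representative in $\R^{n+1}$ are again polynomials of no larger degree.
The Pohozaev form is the sum of one scalar form over these components, so no sectors appear.
Second, the scalar form is determined by its values on harmonic polynomials.
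These come from deformations that are Ricci-flat to the relevant order, so the Hessian itself is never computed.
Third, in a suitable basis all angular degrees give principal submatrices of the single symmetric matrix
\begin{equation}\label{eq:matrix}
\sM_{d,d+2m}:=\Gamma(v+d+m)\sum_{i=0}^m(-1)^i\binom mi(m)_i\,\nu_{d+m-i},\qquad 2\le d\le d+2m<\sigma.
\end{equation}
Entries with indices of different parity are zero, and $(m)_i$ is the rising factorial.
The numbers $\nu_a:=(a!)^2\Gamma(v-a)c_a$ are given by $c_0:=1$ and
\begin{equation}\label{eq:recurrence}
(2a+1)\bigl((v-a)^2-N^2\bigr)c_a=a(v-a)(n+1-2a)\,c_{a-1}+v^2-N^2,\qquad1\le a<\sigma.
\end{equation}

For $n\le2N+16$, we prove that $\sM$ is positive definite by inequalities uniform in $N$.
For the other $35$ pairs $(N,n)$, we evaluate its minors numerically in Table \ref{tab:minors}.
Some arithmetic seems unavoidable here: at $(N,n)=(5,29)$, the even block of $\sM$, scaled to unit diagonal, has determinant about $10^{-4}$.

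\medskip
\noindent\textbf{Related results.}
The use of a Pohozaev identity together with positive mass goes back to Schoen \cite{Schoen}.
The quadratic form and the case $N=1$ are due to Khuri--Marques--Schoen \cite{KMS}.
The cases $N=2,3$ were treated in \cite{GKW46}, and Mazumdar--Premoselli \cite{MP} treated every $N$ for $n\le2N+5$.
The examples in \cite{Brendle08,BM,WZ,GKW46,GKWnon} show that \eqref{eq:range} is sharp.

We borrow several ideas.
Brendle \cite{Brendle07} generates the correction to the bubble from a vector field, and \cite{GKW} relates the Pohozaev form to the Hessian on TT tensors at every order.
The largest radius on which a solution resembles its bubble is a standard tool, see \cite{Druet,MP}, and the Green representation replaces the maximum principle as in Li--Xiong \cite{LX}.
An analysis at the global maximum also appears in recent work on the CR Yamabe problem \cite{ATWZ}, under nonvanishing conditions on the Chern tensor and its derivatives.
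No statement from these papers is used in our proof.
The classical results we use are listed in Section \ref{sec:facts}.

\medskip
\noindent\textbf{From coercivity to compactness.}
We split the Green representation of a solution into the part generated by its highest bubble and a nonnegative remainder.
The first part is an approximate solution on all of $M$, and we estimate it in $H^N(M)$.
Its Pohozaev identity has three terms of the same sign, coming from the metric, the mass, and the remainder.
At least one of them survives in the limit.
Thus we need no selection or separation of blow-up points, no theory of isolated simple blow-up, and no matching of angular terms with the Green function.

\medskip
\noindent\textbf{Organization of the paper.}
Section \ref{sec:prelim} collects the classical tools.
Section \ref{sec:scalar} reduces the Pohozaev form to a scalar form, and Section \ref{sec:coercivity} proves Theorem \ref{thm:coercive}.
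Sections \ref{sec:mass} and \ref{sec:bubble} treat the mass and the highest bubble, and Section \ref{sec:proof} proves Theorem \ref{thm:main}.
Appendix \ref{app:recurrence} derives \eqref{eq:recurrence}, and Appendix \ref{app:matrix} proves that $\sM$ is positive definite.

\section{Preliminaries}\label{sec:prelim}
\subsection{Bubbles and classical results}\label{sec:facts}
After multiplying $u$ by a constant, we take $\kappa=\Gamma(v+N)/\Gamma(v-N)$.
Let $\delta$ be the Euclidean metric, and put
\[
\Omega(y):=\frac2{1+|y|^2},\qquad g_c:=\Omega^2\delta,\qquad U:=\Omega^\sigma,\qquad U_\mu(x):=\mu^{-\sigma}U(x/\mu).
\]
Then $g_c$ is the round metric, $(-\Delta)^NU=\kappa U^p$, and $\sa:=\kappa\int_{\R^n}U^p=2^\sigma/\gamma$.
The Euler field $X:=r\pp_r$ acts on Euclidean tensors componentwise.
Fix a smooth radial function $0\le\chi\le1$ supported in $B_1$ and equal to one on $B_{1/2}$, and set $\chi_R:=\chi(\cdot/R)$.

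Besides standard elliptic theory, we use the following facts.
\begin{itemize}
\item[(F1)] The operator $P_g$ is natural and self-adjoint, and $P_{e^{2\omega}g}u=e^{-(v+N)\omega}P_g(e^{\sigma\omega}u)$ \cite{GJMS,GZ}.
In coordinates, each of its terms carries exactly $2N$ derivatives, distributed over $g$ and $u$.
Every term of $P_g-(-\Delta_g)^N$ contains a factor $\nabla^j\Ric_g$ with $j\ge0$, because the same is true of the Taylor coefficients of positive order of the ambient metric \cite[Proposition 3.5]{FG}.
\item[(F2)] The positive solutions of $(-\Delta)^Nu=\kappa u^p$ on $\R^n$ are the translates of the $U_\mu$ \cite{CGS,WX}.
\item[(F3)] The operator $P_{g_c}$ acts on spherical harmonics of degree $k$ by $\Gamma(k+v+N)/\Gamma(k+v-N)$ \cite{Branson}.
This equals $p\kappa$ only for $k=1$.
Hence the solutions of $(-\Delta)^N\phi=p\kappa U^{p-1}\phi$ in $\dot H^N(\R^n)$ are spanned by the $\pp_jU$ and $(X+\sigma)U$.
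In particular, $\phi(0)$ and $\nabla\phi(0)$ can be prescribed and determine $\phi$.
\item[(F4)] If $\ker P_g=0$, then $P_g^{-1}$ is a pseudodifferential operator of order $-2N$.
Its kernel satisfies $G_g=(\gamma+o(1))d_g^{-2\sigma}$ as $d_g\to0$ and $|\nabla G_g|\le Cd_g^{-2\sigma-1}$.
If $G_g>0$, it follows that $G_g\asymp d_g^{-2\sigma}$.
\item[(F5)] Hardy's inequality $\|d_g(\xi,\cdot)^{j-N}\nabla^j\phi\|_{L^2}\le C\|\phi\|_{H^N}$ holds for $0\le j\le N$, since $n>2N$.
\end{itemize}

If $g=\exp H$ and $H(x)x=0$, the coordinates are normal, and the Riccati equation for geodesic spheres reads
\begin{equation}\label{eq:riccati}
\Ric_g(\pp_r,\pp_r)=-\tfrac12\bigl(\pp_r^2+\tfrac2r\pp_r\bigr)\tr H-\tfrac14|\pp_rg|_g^2.
\end{equation}

\subsection{The Pohozaev identity}
Each of the two terms of
\[
\cJ(g,u):=\frac12\int uP_gu\,dv_g-\frac{\sigma\kappa}n\int u^{p+1}\,dv_g
\]
is invariant under diffeomorphisms and under $(g,u)\mapsto(e^{2\omega}g,e^{-\sigma\omega}u)$.
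Define the $g$-trace-free \emph{stress tensor} $T=T(g,u)$ by
\[
D_g\cJ(g,u)[k]=\int\langle T,k\rangle_g\,dv_g\quad\text{for compactly supported $g$-trace-free }k.
\]
Only the first term of $\cJ$ contributes, so $T$ is quadratic in $u$ and has total order $2N$.

Suppose that the coordinates are normal for $g$ on $B_\rho$.
Put $Y:=\chi_\rho X$ and $Z_\rho u:=Yu+\frac\sigma nu\divg_gY$.
Both terms of $\cJ$ are stationary under the variation $\dot g=\cL_Yg-\frac2n(\divg_gY)g$, $\dot u=Z_\rho u$.
For the second term, this says $\int u^pZ_\rho u\,dv_g=0$.
Since $\cL_Yg=\chi_\rho(Xg+2g)+2(X\chi_\rho)\,dr^2$, the first term gives, for every smooth $u$,
\begin{equation}\label{eq:pohozaev}
\int(Z_\rho u)P_gu\,dv_g=-\int\chi_\rho\langle T(g,u),Xg\rangle_g\,dv_g+\cM_\rho(g,u),
\end{equation}
where
\[
\cM_\rho(g,u):=-2\int(X\chi_\rho)\,T(g,u)(\pp_r,\pp_r)\,dv_g.
\]

\section{Second variation and reduction to a scalar form}\label{sec:scalar}
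\subsection{TT tensors and the scalar correction term}
Write $\cD V:=\cL_V\delta-\frac2n(\divg V)\delta$, and let $T'(K,\psi)$ be the derivative of $T(\exp(tK),U+t\psi)$ at $t=0$.
On the round sphere, the operator $\cA:=\nabla^*\nabla+2$ preserves TT tensors.
For trace-free $K$, the tensor $\Omega^2K$ is TT for $g_c$ exactly when
\begin{equation}\label{eq:TT}
\divg(\Omega^nK)=0,\quad\text{that is,}\quad\divg K=n\Omega Ky.
\end{equation}

\begin{lemma}\label{lem:linear}
We have $T(\delta,U)=0$.
There is a polynomial $\fp$ of degree at most $N$, depending only on $N,n$, with the following property.
Let $K=K^\circ+\cD V$ be smooth on $\R^n$, with $h:=\Omega^2K^\circ$ TT, and let $\psi:=V\cdot\nabla U+\frac\sigma nU\divg V$.
Then $(\exp(tK),U+t\psi)$ solves \eqref{eq:main} to first order in $t$, and for every symmetric tensor $k$,
\begin{equation}\label{eq:Tprime}
\langle T'(K,\psi),k\rangle\,dy=-\langle\fp(\cA)h,\Omega^2k\rangle_{g_c}\,dv_{g_c}.
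\end{equation}
\end{lemma}
\begin{proof}
By conformal invariance, we may replace $(g,u)$ by $(\hat g,1)$, where $\hat g:=u^{2/\sigma}g$.
Along the given path, $\hat g$ starts at $g_c$ with velocity $h+\cL_Vg_c$.
The quantities $P_{\hat g}1-\kappa$ and $T(\hat g,1)$ are natural and vanish at $g_c$, the latter by isotropy.
Their linearizations therefore annihilate $\cL_Vg_c$.

Because $g_c$ has constant curvature, these linearizations in the direction $h$ are sums of contractions of $\nabla^jh$, $j\le2N$, with the metric.
Commuting derivatives produces only lower-order terms of the same kind.
Since $h$ is TT, induction on $j$ eliminates all terms in which an index of $h$ is contracted.
Nothing remains in the scalar case, and a polynomial in $\nabla^*\nabla$ remains in the tensor case.
\end{proof}

\begin{lemma}\label{lem:gauge}
For $K\in\bigoplus_{2\le d\le\sigma}\fJ_d$, there is a polynomial vector field $V$ of degree at most $\deg K+1$, linear in $K$, with the following properties.
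The tensor $K^\circ:=K-\cD V$ satisfies \eqref{eq:TT} and $\deg K^\circ=\deg K$.
The function $\Psi[K]:=V\cdot\nabla U+\frac\sigma nU\divg V$ vanishes at the origin together with its gradient.
\end{lemma}
\begin{proof}
It suffices to treat $0\ne K\in\fJ_d$.
Let $\cD V$ be the orthogonal projection of $K$ onto $\{\cD V':\deg V'\le d+1\}$ in $L^2(\Omega^n\,dy)$; the integrals converge because $2d<n$.
The field
\[
V':=\Omega^{-n-1}\divg(\Omega^nK^\circ)=\Omega^{-1}\divg K^\circ-nK^\circ y
\]
is a polynomial of degree at most $d+1$.
Hence $0=\int\langle K^\circ,\cD V'\rangle\Omega^n=-2\int|V'|^2\Omega^{n+1}$, which proves \eqref{eq:TT}.
Adding to $V$ a constant field and a multiple of $X$ does not change $\cD V$, and normalizes $\Psi[K]$ by (F3).

If $\deg K^\circ<d$, then $K=\cD V_0$ with $V_0$ homogeneous of degree $d+1$.
We exclude this along the lines of \cite[Proposition 3.8]{GKW}.
Put $b:=\divg V_0/n$.
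The linearized Ricci tensor of $\cL_{V_0}\delta=K+2b\delta$ is zero, and $K$ does not contribute to its radial component by \eqref{eq:riccati}.
Thus $(n-2)d(d-1)b+|y|^2\Delta b=0$.
The eigenvalues of $|y|^2\Delta$ on homogeneous polynomials are nonnegative, so $b=0$.
Now $0=Ky=d\cdot V_0+\nabla(y\cdot V_0)$.
Taking the inner product with $y$ gives $y\cdot V_0=0$, and then $V_0=0$, a contradiction.
\end{proof}

We define the \emph{Pohozaev quadratic form} by
\begin{equation}\label{eq:PR}
\cP_R(K):=-\int_{\R^n}\chi_R\langle T'(K,\Psi[K]),XK\rangle\,dy.
\end{equation}

\subsection{Cartesian components}
Embed the sphere in $\R^{n+1}$ by $\zeta:=(\Omega y,\Omega-1)$, and put $z:=\zeta_{n+1}$.
The \emph{Cartesian components} of a tensor $h$ on $\Ss^n$ are the functions $h_{\alpha\beta}:=h(\nabla\zeta_\alpha,\nabla\zeta_\beta)$, $1\le\alpha,\beta\le n+1$.
They satisfy $\langle h,h'\rangle_{g_c}=\sum h_{\alpha\beta}h'_{\alpha\beta}$.
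The scalar Laplacian
\begin{equation}\label{eq:A}
A:=-\Delta_{g_c}=-\tfrac14(1+|y|^2)^2\Delta+\tfrac{n-2}2(1+|y|^2)X
\end{equation}
raises the degree of a polynomial in $y$ by at most two.

\begin{lemma}\label{lem:components}
Let $K^\circ$ be a polynomial tensor of degree $d\le\sigma$ such that $h:=\Omega^2K^\circ$ is TT.
Then the $h_{\alpha\beta}$ are polynomials in $y$, and the largest of their degrees is $d$.
They are orthogonal on $\Ss^n$ to the spherical harmonics of degrees zero and one, and $(\cA h)_{\alpha\beta}=Ah_{\alpha\beta}$.
\end{lemma}
\begin{proof}
The vectors $E_i:=\Omega^{-1}\pp_i\zeta=(e_i,0)-\Omega y_i(y,1)$ form an orthonormal tangent frame, and $(h_{\alpha\beta})=\sum K^\circ_{ij}E_i\otimes E_j$.
Equation \eqref{eq:TT} and its divergence give
\[
\Omega K^\circ y=\frac{\divg K^\circ}n,\qquad\Omega^2K^\circ(y,y)=\frac{\divg\divg K^\circ}{n(n-1)}.
\]
These are polynomials of degrees at most $d-1$ and $d-2$.
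So each $h_{\alpha\beta}$ is a polynomial of degree at most $d$, and $\sum h_{\alpha\beta}^2=|K^\circ|^2$ shows that the degree $d$ occurs.

Since $\nabla^2\zeta_\alpha=-\zeta_\alpha g_c$ and $h$ is TT, the product rule gives $Ah_{\alpha\beta}=(\nabla^*\nabla h+2h)_{\alpha\beta}$.
For the same reason, the field $h(\nabla\zeta_\alpha,\cdot)$ is divergence-free.
Therefore $\int_{\Ss^n}h(\nabla\zeta_\alpha,\nabla F)=0$ for smooth $F$; the pole contributes nothing because $d<n-1$.
Taking $F=\zeta_\beta$ gives $\int h_{\alpha\beta}=0$.
Taking $F=\zeta_\beta\zeta_\lambda$ shows that $\int h_{\alpha\beta}\zeta_\lambda$ is skew in $\beta,\lambda$.
It is also symmetric in $\alpha,\beta$, and hence zero.
\end{proof}

For polynomials $f,f'$ of degrees at most $d,d'$, define
\[
\cS_R(f,f'):=\int\chi_R\,\bigl(\fp(A)f\bigr)(Xf')\,dv_{g_c}.
\]
The integrand is $O(|y|^{d+d'-2\sigma-n})\,dy$, so $\cS:=\lim_{R\to\infty}\cS_R$ exists when $d+d'<2\sigma$.

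\begin{proposition}\label{prop:reduction}
Let $K\in\fJ_d$ and $K'\in\fJ_{d'}$ with $2\le d,d'\le\sigma$, and let $h,h'$ be the TT tensors given by Lemma \ref{lem:gauge}.
Then
\[
-\int\chi_R\langle T'(K,\Psi[K]),XK'\rangle\,dy=\sum_{\alpha,\beta}\cS_R(h_{\alpha\beta},h'_{\alpha\beta})+O(R^{d+d'-2\sigma}).
\]
\end{proposition}
\begin{proof}
Write $K'=(K')^\circ+\cD V'$ and insert $k=XK'=X(K')^\circ+\cD(XV'-V')$ in \eqref{eq:Tprime}.
Since $\fp(\cA)h$ is TT, integration by parts in the second summand leaves only a term containing $\nabla\chi_R$, which is $O(R^{d+d'-2\sigma})$.
The frame $E_i$ is parallel along rays, so $\Omega^2X(K')^\circ=\nabla_Xh'$.
This tensor is the tangential part of $(Xh'_{\alpha\beta})$.
Its inner product with the tangential tensor $\fp(\cA)h$ is $\sum(\fp(A)h_{\alpha\beta})(Xh'_{\alpha\beta})$, by Lemma \ref{lem:components}.
\end{proof}

\section{Coercivity of the Pohozaev quadratic form}\label{sec:coercivity}
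\subsection{One functional for all angular degrees}
For a polynomial $q$, we use the notation
\[
x_k:=k(k+n-1),\qquad\pi_a(k):=\prod_{i=0}^{a-1}(k-i)(k+n+i),\qquad[q](k):=q(x_k)q(x_{k+1}).
\]
Let $Y_\ell$ denote any harmonic homogeneous polynomial of degree $\ell$ on $\R^n$ with unit norm in $L^2(\Ss^{n-1})$.
Let $f_k$ be the projection of $f$ onto the spherical harmonics of degree $k$ on $\Ss^n$.

\begin{lemma}\label{lem:functional}
There is a linear functional $L$ on the polynomials in $k$ of degree less than $2\sigma$ with the following property.
If $f=F(|y|^2)Y_\ell(y)$ is a nonzero polynomial of degree less than $\sigma$ and $f_0=0$, then
\[
\cS(f,f)=L(\pi_\ell[q])
\]
for a nonzero polynomial $q$ with $\deg q=\deg F$.
If $F=1$, then $q=1/\Gamma(\ell)$.
If $\ell\le1$ and $f_1=0$, then $q(x_1)=0$.
\end{lemma}
\begin{proof}
Put $\beta_k:=\langle zf_k,f_{k+1}\rangle_{L^2(\Ss^n)}$, so $\beta_0=0$.
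Multiplication by $z$ changes the degree of a spherical harmonic by $\pm1$.
Since $X=-\nabla z$, we have $2X=[A,z]-nz$.
The degree bound gives $f\in H^N(\Ss^n)$ and $\chi_RXf\to Xf$ in $H^N(\Ss^n)$.
Parseval's identity therefore yields
\begin{equation}\label{eq:parseval}
\cS(f,f)=\sum_{k\ge1}\fp(x_k)\bigl((k-1)\beta_{k-1}-(k+n)\beta_k\bigr).
\end{equation}

Expand $F=\sum_mF_m\Omega^{-m}$, so that $f=\phi(z)Y_\ell(\zeta_1,\dots,\zeta_n)$ with $\phi=\sum_mF_m(1+z)^{-\ell-m}$.
Let $k=\ell+j\ge1$ with $j\ge0$, and let $C_j$ be the monic orthogonal polynomial of degree $j$ for the weight $(1-z^2)^{v+\ell-1}$ on $(-1,1)$.
Then $f_k=\langle\phi,C_j\rangle\|C_j\|^{-2}C_jY_\ell$.
Rodrigues' formula reads
\[
(1-z^2)^{v+\ell-1}C_j=\frac{(-\pp_z)^j(1-z^2)^{v+k-1}}{(n+\ell+k-1)_j}.
\]
After $j$ integrations by parts, the beta integral gives
\[
\|C_j\|^2=\frac{j!\,2^{n+2k-1}\Gamma(v+k)^2}{(n+\ell+k-1)_j\Gamma(n+2k)},\qquad
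\langle\phi,C_j\rangle=\frac{(-1)^j2^{n+k-1}\Gamma(v)\Gamma(v+k)\Gamma(k)}{(n+\ell+k-1)_j\Gamma(n+k)}\,q(x_k),
\]
where, with $1/\Gamma(0):=0$,
\[
q(x):=\sum_m\frac{F_m\,\Gamma(v-m)}{2^m\Gamma(v)\Gamma(\ell+m)}\prod_{i=0}^{m-1}\bigl(x+i(n-1-i)\bigr).
\]
This polynomial has the stated properties.
Moreover,
\[
\beta_k=\frac{\langle\phi,C_j\rangle\langle\phi,C_{j+1}\rangle}{\|C_j\|^2}=-\frac{2^{n-1}\Gamma(v)^2\Gamma(k)}{\Gamma(n+k+1)}\,\pi_\ell(k)[q](k).
\]
For $1\le k<\ell$, both $\beta_k$ and $\pi_\ell(k)$ vanish.
Since $k\fp(x_k)\beta_k\to0$, we can sum \eqref{eq:parseval} by parts.
The lemma follows with
\[
L(Q):=2^{n-1}\Gamma(v)^2\sum_{k\ge1}\frac{\Gamma(k)}{\Gamma(n+k+1)}\bigl((k+n)\fp(x_k)-k\fp(x_{k+1})\bigr)Q(k).
\]
The series converges because the coefficient of $Q(k)$ is $O(k^{-2\sigma-1})$.
\end{proof}

\subsection{Evaluation on Ricci-flat deformations}
Set $U_j:=(-\Delta)^jU$ and $S:=\sum_{j=0}^{N-1}U_jU_{N-1-j}$, and define the radial function
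\[
e_a(y):=\frac{N\kappa}n|y|^{2a}\Omega^n+a(a+v-1)|y|^{2a-2}S.
\]
The following radial integral is computed in Appendix \ref{app:recurrence}.

\begin{lemma}\label{lem:recurrence}
For integers $1\le a<\sigma$, we have $\int_{\R^n}e_a=C(2a+1)\Gamma(v+a)\Gamma(v-a)c_a$, where $C=C(N,n)>0$ and $c_a$ is given by \eqref{eq:recurrence}.
Moreover, $c_a\ge(v-1)/(v-a-1)$.
\end{lemma}

\begin{proposition}\label{prop:moments}
There is $C=C(N,n)>0$ such that $L(\pi_a)=C\,\Gamma(v+a)\nu_a$ for $2\le a<\sigma$.
If $\sigma\ge2$ is an integer and $f$ is a polynomial of degree $\sigma$, then $\cS_R(f,f)=c(f)\log R+O(1)$ with $c(f)>0$.
\end{proposition}
\begin{proof}
Let $2\le a\le\sigma$.
Put $w_1:=y_1+\mathrm iy_2$ and $w_2:=y_3+\mathrm iy_4$, and let $H$ be the multiple of
\[
\operatorname{Re}\bigl(w_1^{a-2}(w_1\,dw_2-w_2\,dw_1)^2\bigr)
\]
for which $|H|^2$ has mean one on $\Ss^{n-1}$.
Then $H\in\fJ_a$, $\divg H=0$, and $\Delta H=0$.
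Define
\[
H_t:=tH+\frac{2t^2\theta}{n-1}(\delta-dr^2),\qquad\theta:=-\frac{a\,r^{2a}}{8(2a+1)}.
\]
The Ricci tensor of $\exp H_t$ is $t^2E+O(t^3)$, with $E$ homogeneous of degree $2a-2$.
We claim that the $O(n)$-average $\bar E$ of $E$ vanishes.
By \eqref{eq:riccati},
\[
\bar E(\pp_r,\pp_r)=-\theta''-\tfrac2r\theta'-\tfrac14a^2r^{2a-2}=0,
\]
so $\bar E=b\,r^{2a-2}(\delta-dr^2)$ for a constant $b$.
The Bianchi identity $\divg\bar E=\frac12d\tr\bar E$ becomes $-b=(a-1)b$, which proves the claim.

We compute the coefficient of $t^2$ in $\cJ(g_t,U)$, for $g_t:=\exp(\chi_RH_t)$, in two ways.
In both, the cutoff annulus contributes $O(R^{2a-2\sigma})$.

First, $D_g\cJ(\delta,U)=0$: use Lemma \ref{lem:linear} in trace-free directions, and conformal invariance with the equation of $U$ in conformal directions.
The term containing $\theta$ is therefore irrelevant.
The tensor $h_R:=\Omega^2\chi_RH$ is TT, so the coefficient is $-\frac12\int\langle\fp(\cA)h_R,h_R\rangle\,dv_{g_c}$ by \eqref{eq:Tprime}.

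Second, where $\chi_R=1$, (F1) shows that $(P_{g_t}-(-\Delta_{g_t})^N)U$ is $O(t^2)$, with leading coefficient linear and $O(n)$-equivariant in $E$.
This coefficient has zero mean on every centered sphere, by the claim.
We may thus replace $P_{g_t}$ by $(-\Delta_{g_t})^N$.
With $\theta_R:=\chi_R\theta$, we have $dv_{g_t}=e^{t^2\theta_R}dy$, and $\Delta_{g_t}=\Delta+t^2\theta_R'\pp_r$ on radial functions.
Up to the annular error, the coefficient is therefore
\[
\frac{N\kappa}n\int\theta_R\Omega^n-\frac12\sum_{j=0}^{N-1}\int U_j\,\theta_R'\,\pp_rU_{N-1-j}
=\int\Bigl(\frac{N\kappa}n\theta_R\Omega^n+\frac14S\Delta\theta_R\Bigr).
\]

Since $Hy=0$, the nonzero Cartesian components of $\Omega^2H$ are the harmonic polynomials $H_{ij}$, and $XH_{ij}=aH_{ij}$.
Comparing the two computations gives
\begin{equation}\label{eq:harmonic}
\sum_{i,j}\cS_R(H_{ij},H_{ij})=\frac{a^2}{4(2a+1)}\int\chi_Re_a\,dy+O(R^{2a-2\sigma}).
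\end{equation}
For $a<\sigma$, the left side tends to $|\Ss^{n-1}|L(\pi_a)/\Gamma(a)^2$ by Lemma \ref{lem:functional}.
Lemma \ref{lem:recurrence} now gives the first assertion.

Let $\sigma\ge2$ be an integer.
By \eqref{eq:A}, the leading part of $A$ multiplies $|y|^{d-\ell}Y_\ell$ by
\[
\tfrac14\bigl(\ell(\ell+n-2)+d(n-2-d)\bigr)|y|^2.
\]
This factor is positive for $d=\sigma,\sigma+2,\dots,\sigma+2N-2$, since these degrees lie in $(0,n-2)$.
Hence $\cS_R(f,f)=c(f)\log R+O(1)$, where $c(f)$ is a positive multiple of the coefficient of $x^N$ in $\fp$.
Its sign does not depend on $f$.
For $j<N$, the function $|y|^{2\sigma+2j}U_j$ tends at infinity to $2^\sigma\prod_{i<j}(2\sigma+2i)(2N-2-2i)>0$.
Thus $|y|^ne_\sigma$ has a positive limit, and \eqref{eq:harmonic} with $a=\sigma$ shows that the sign is positive.
\end{proof}

\subsection{Positivity}
Assume \eqref{eq:range} from now on, so that $\sigma\le11$.
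Appendix \ref{app:matrix} proves the following statement.

\begin{lemma}\label{lem:matrix}
The matrix $\sM$ in \eqref{eq:matrix} is positive definite.
\end{lemma}

\begin{proposition}\label{prop:scalar}
If $f$ is a nonzero polynomial of degree less than $\sigma$ with $f_0=f_1=0$, then $\cS(f,f)>0$.
\end{proposition}
\begin{proof}
We first show that
\begin{equation}\label{eq:Lpositive}
L(\pi_\ell[q])>0\quad\text{if }\ell\ge2,\ q\ne0,\text{ and }\ell+2\deg q<\sigma.
\end{equation}
Factoring $x_k-x_{d+1}$ and $x_{k+1}-x_{d+1}$ gives
\begin{equation}\label{eq:shift}
\pi_d\,[x-x_{d+1}]=\pi_{d+2}.
\end{equation}
For $d=\ell,\ell+2,\dots$, take as a basis $q_\ell:=1$ and $q_{d+2}:=(x-x_{d+1})q_d$.
Put $t:=k+v$ and $b:=v+d$.
By \eqref{eq:shift}, the polarization of $q\mapsto\pi_\ell[q]$ at $(q_d,q_{d+2m})$ is $\pi_d$ times the even part in $t$ of
\[
\prod_{i=0}^{m-1}(x_k-x_{d+2i+1})=\prod_{i=0}^{m-1}(t+b+2i)(t-b-2i-1).
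\]
Only $m\le4$ occurs.
For these $m$, the even part equals
\[
\sum_{i=0}^m(-1)^i\binom mi(m)_i\frac{\Gamma(b+m)}{\Gamma(b+m-i)}\prod_{j=0}^{m-i-1}\bigl(t^2-(b+j)^2\bigr).
\]
Indeed, both are monic of degree $m$ in $t^2$, and substitution shows that they agree at $t=b,\dots,b+m-1$.
The last product is $\pi_{d+m-i}/\pi_d$.
By Proposition \ref{prop:moments}, the matrix of $q\mapsto L(\pi_\ell[q])$ in this basis is a principal submatrix of $C\sM$.
This proves \eqref{eq:Lpositive}.

The operators $A$ and $X$ act only on the radial factor of $F(|y|^2)Y_\ell$.
By orthogonality, we may assume that $f$ has this form.
For $\ell\ge2$, apply Lemma \ref{lem:functional} and \eqref{eq:Lpositive}.
For $\ell\le1$, we have $q=(x-x_1)\tilde q$, so $[q]=\pi_2[\tilde q]$ by \eqref{eq:shift}.
Since $\pi_0\pi_2=\pi_2$ and $\pi_1\pi_2=\pi_3+2(n+2)\pi_2$, inequality \eqref{eq:Lpositive} applies again.
\end{proof}

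\begin{proof}[Proof of Theorem \ref{thm:coercive}]
Combine Proposition \ref{prop:reduction} with Lemmas \ref{lem:gauge} and \ref{lem:components}.
On $\bigoplus_{2\le d<\sigma}\fJ_d$, the form $\cP_R$ converges to a positive definite form by Proposition \ref{prop:scalar}.
On $\fJ_\sigma$, the form $\cP_R/\log R$ does so by Proposition \ref{prop:moments}.
The pairings between these two finite-dimensional spaces are bounded, so Young's inequality absorbs them for large $R$.
\end{proof}

\section{The Green function and the mass term}\label{sec:mass}
Put $d_0:=\max\{2,\lfloor\sigma\rfloor+1\}$, so that $d_0\ge\sigma+\frac12$.

\begin{lemma}\label{lem:mass}
Suppose that $\ker P_g=0$ and that $g_\xi=\exp H$ with $H=O(|x|^{d_0})$ in normal coordinates at $\xi$.
Then $\xi\in\cZ$, the limit \eqref{eq:mass} exists, and $G:=G_{g_\xi}(\xi,\cdot)$ satisfies
\[
\lim_{\rho\downarrow0}\cM_\rho(g_\xi,G)=\sigma\,m_g(\xi).
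\]
\end{lemma}
\begin{proof}
The Weyl tensor is conformally covariant and is $O(|x|^{d_0-2})$, so $\xi\in\cZ$.

Write $\Phi:=\gamma|x|^{-2\sigma}$ and $\phi:=G-\Phi$.
Near the origin, $P_{g_\xi}\phi=O(|x|^{d_0-n})$.
This belongs to $H^{-N}$ by (F5) and $d_0>\sigma$, so $\phi\in H^N$ and $|x|^{-N}\phi\in L^2$.
Interior estimates on dyadic annuli give $\pp^j\phi=o(|x|^{-\sigma-j})$ for every $j$.

Let a bar denote the $O(n)$-average.
The tensor $\bar H$ is invariant and annihilates $x$, so it is determined by its trace.
Hence $\bar H=O(|x|^{n+5})$.
Averaging $P_\delta\phi=(P_\delta-P_{g_\xi})(\Phi+\phi)$ therefore gives
\[
P_\delta\bar\phi=O\bigl(1+|x|^{2d_0-n}+|x|^{d_0-\sigma-2N}\bigr)=O\bigl(|x|^{\frac12-2N}\bigr).
\]
This holds across the origin because $\bar\phi\in H^N$ and $n>2N$.
The right side lies in $L^s$ for some $s>n/(2N)$.
Thus $\bar\phi$ is continuous, and $m:=\bar\phi(0)$ is the limit \eqref{eq:mass}.

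Expand the integrand of $\cM_\rho$ at $(\delta,\Phi)$.
Both $H$ and $\phi/\Phi$ are $o(|x|^\sigma)$ together with their scaled derivatives, so the terms of second and higher order are $o(|x|^{-n})$.
In the linear terms, we may replace $H,\phi$ by $\bar H,\bar\phi$.
The term in $\bar H$ tends to zero.
After integration by parts, the term in $\bar\phi-m$ is at most $C\sup_{B_\rho}|\bar\phi-m|$.
Consequently $\cM_\rho(g_\xi,G)=\cM_\rho(\delta,\Phi+m)+o(1)$.

Finally, $\Phi_\mu:=U_\mu/(\sa\mu^\sigma)$ tends smoothly to $\Phi$ away from the origin as $\mu\to0$.
The function $P_\delta\Phi_\mu$ is a multiple of $\Phi_\mu^p$ and tends to the Dirac mass.
Identity \eqref{eq:pohozaev} for the flat metric gives
\[
\cM_\rho(\delta,\Phi+m)=\lim_{\mu\to0}m\int(Z_\rho1)P_\delta\Phi_\mu\,dx=\sigma m.\qedhere
\]
\end{proof}

\section{Estimates for the highest bubble}\label{sec:bubble}
Assume the hypotheses of Theorem \ref{thm:main}, and suppose that $u_i$ are positive solutions with
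\[
\max_Mu_i=u_i(\xi_i)=(2/\mu_i)^\sigma\to\infty,\qquad\xi_i\to\xi.
\]
Replace $(g,u_i)$ by $(g_{\xi_i},u_i/\Lambda_{\xi_i})$ and pull back by diffeomorphisms tending smoothly to the identity.
We may then use one chart $x\in B_{4r_0}$, centered at $\xi$, which is normal for all these metrics, and the metrics converge smoothly to $g_\xi$.
The small radius $r_0$ is independent of $i$.

From now on we omit the index $i$, write $P,G$ for the operator and Green function of the $i$th metric $g$, and pass to subsequences freely.
The constants in (F4) and (F5) are uniform.
We extend $|x|$ to a continuous function on $M$ that is positive outside the chart, and put $\jx:=\mu+|x|$.
Thus $U_\mu\asymp\mu^\sigma\jx^{-2\sigma}$ on $M$.

\subsection{Splitting the Green representation}
We have $u\le C\mu^{-\sigma}$ on $M$, $u(0)=U_\mu(0)$, and $\nabla u(0)=0$.
By elliptic estimates, $\mu^\sigma u(\mu\,\cdot)$ converges in $C^{2N}_{\rm loc}$ to an entire solution.
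The limit is positive by the Green representation and Fatou's lemma, so it is $U$ by (F2).

Let $r_*\le r_0$ be the largest radius such that $u\le2U_\mu$ on $B_{r_*}$.
Then $R:=r_*/\mu\to\infty$.
Put $b:=\mu^\sigma r_*^{-2\sigma}$ and $\eta:=\chi_{r_*/2}$, and write $u=u^{\rm in}+u^{\rm out}$, where
\[
u^{\rm in}:=\kappa P^{-1}(\eta u^p),\qquad u^{\rm out}:=\kappa P^{-1}\bigl((1-\eta)u^p\bigr).
\]
Both functions are positive.

\begin{lemma}\label{lem:split}
The following statements hold.
\begin{itemize}
\item[(a)] $u^{\rm in}+\jx|\nabla u^{\rm in}|\le CU_\mu$ on $M$, and $\mu^{-\sigma}u^{\rm in}\to\sa\,G_{g_\xi}(\xi,\cdot)$ in $H^{2N}_{\rm loc}(M\setminus\{\xi\})$.
\item[(b)] $u^{\rm out}\le Cb$ on $B_{r_*}$, and $u^{\rm out}(\mu\,\cdot)/b$ converges in $C^1_{\rm loc}$ to a constant $\beta\ge0$.
\item[(c)] If $r_*\to0$, then $\beta>0$.
\end{itemize}
\end{lemma}
\begin{proof}
The bounds in (a) follow from (F4) and $\eta u^p\le CU_\mu^p$.
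The function $\kappa\mu^{-\sigma}\eta u^p$ tends to $\sa$ times the Dirac mass at $\xi$, and tends to zero uniformly away from $\xi$.
This gives the convergence.

For $x,x'\in\overline B_{r_*/8}$, (F4) gives $u^{\rm out}(x)+r_*|\nabla u^{\rm out}(x)|\le Cu^{\rm out}(x')$.
For $r_*/8\le|x'|\le r_*$, we have $u^{\rm out}(x')\le2U_\mu(x')\le Cb$.
These two bounds prove (b).

Suppose that $r_*\to0$ and $\beta=0$.
Choose $x_*$ with $|x_*|=r_*$ and $u(x_*)=2U_\mu(x_*)$.
By (F4) and dominated convergence, $u^{\rm in}(x_*)/b\to\gamma\sa=2^\sigma$.
Since also $U_\mu(x_*)/b\to2^\sigma$, we obtain
\begin{equation}\label{eq:outlarge}
u^{\rm out}(x_*)/b\to2^\sigma.
\end{equation}
On the other hand, $u^{\rm out}(0)=o(b)$ implies $\int_Du^p=o(\mu^\sigma)$ for $D:=B_{r_*/2}(x_*)$.

Let $x'$ maximize $\operatorname{dist}(\cdot,\pp D)^{2\sigma}u$ on $D$, and put $s:=\operatorname{dist}(x',\pp D)$.
On $B_{s/2}(x')$ we have $u\le Cu(x')$, and outside this ball $G(x',\cdot)\le C(r_*/s)^{2\sigma}G(x_*,\cdot)$.
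On the ball we use the elementary inequality $\||x|^{-2\sigma}*F\|_\infty\le C\|F\|_1^{2N/n}\|F\|_\infty^{2\sigma/n}$.
The Green representation of $u(x')$ then gives
\[
u(x')\le o(1)\bigl(\mu^\sigma u(x')\bigr)^{\frac{2N}n}u(x')+C(r_*/s)^{2\sigma}b.
\]
Since we started from a global maximum, $\mu^\sigma u(x')\le C$, and the first term can be absorbed.
Hence $u\le Cb$ on $B_{r_*/4}(x_*)$.
Outside this ball, $G(x_*,\cdot)\le CG(0,\cdot)$.
Therefore
\[
u^{\rm out}(x_*)\le Cb^pr_*^{2N}+Cu^{\rm out}(0)=CbR^{-2N}+o(b),
\]
which contradicts \eqref{eq:outlarge}.
\end{proof}

The function $u^{\rm in}$ solves $Pu^{\rm in}=\kappa(u^{\rm in})^p+f$ on $M$, where $f:=\kappa(\eta u^p-(u^{\rm in})^p)$.
Using (b) on $B_{r_*/4}$ and (a) elsewhere, we obtain
\begin{equation}\label{eq:f}
|f|\le CU_\mu^{p-1}\min\{b,U_\mu\},\qquad R^{2\sigma}\mu^{\sigma+2N}f(\mu\,\cdot)\to p\kappa\beta U^{p-1}\quad\text{locally uniformly}.
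\end{equation}

\subsection{The approximation error}
Write $g=\exp H$ in the chart.
For $2\le d\le\sigma$, the Taylor term $H_d$ of degree $d$ belongs to $\fJ_d$.
Put
\begin{gather*}
K:=\sum_{2\le d\le\sigma}H_d,\qquad\psi(x):=\mu^{-\sigma}\Psi[K(\mu\,\cdot)](x/\mu),\\
J^2:=\sum_{2\le d<\sigma}\mu^{2d}|H_d|^2+\mu^{2\sigma}|\log\mu|\,|H_\sigma|^2,\qquad\ep^2:=J^2+R^{-2\sigma}.
\end{gather*}
Note that $\mu^\sigma\le C\ep$.
We write $F=O_*(\phi)$ if $|\pp^jF|\le C_j\jx^{-j}\phi$ for all $j$.
The sizes of the first-order terms and of the remainders are measured by
\[
\omega_1:=\sum_{2\le d\le\sigma}|H_d|\jx^d,\qquad\omega_2:=\jx^2\omega_1+\jx^{d_0}.
\]
Both are at most $C\jx^2$.
Taylor's theorem and the degree bound in Lemma \ref{lem:gauge} give
\begin{equation}\label{eq:sizes}
K=O_*(\omega_1),\qquad\psi/U_\mu=O_*(\omega_1),\qquad g-\delta-K=O_*(\omega_2).
\end{equation}
For the measure $d\mathfrak m:=U_\mu^2\jx^{-2N}dx\asymp\mu^{2\sigma}\jx^{-n-2\sigma}dx$ and $\mu\le\rho\le r_0$, integration gives
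\begin{equation}\label{eq:norms}
\|\omega_1\|_{L^2(B_\rho,\mathfrak m)}\le C\ep,\qquad\|\omega_2\|_{L^2(B_\rho,\mathfrak m)}\le C\rho^{1/2}\ep.
\end{equation}
We choose $r_0$ so small that $|\psi|\le U_\mu/2$ on $B_{2r_0}$, and define
\[
W:=\chi_{2r_0}(U_\mu+\psi),\qquad w:=u^{\rm in}-W.
\]

\begin{lemma}\label{lem:error}
A subsequence of $w/\ep$ converges in $H^N(M)$.
Along it,
\[
\lim_{\rho\downarrow0}\limsup_{i\to\infty}\ep^{-1}\|\jx^{-N}w\|_{L^2(B_\rho)}=0.
\]
\end{lemma}
\begin{proof}
With $\cR:=PW-\kappa W^p$, we have
\begin{equation}\label{eq:w}
Pw=qw+f-\cR,\qquad0\le q:=p\kappa\int_0^1(W+tw)^{p-1}\,dt\le C\mu^{2N}\jx^{-4N}.
\end{equation}
We estimate the right side using $\|F\|_{H^{-N}}\le C\|\jx^NF\|_{L^2}$, which is dual to (F5).

The part of $\cR$ that is linear in $(K,\psi)$ vanishes on $B_{r_0}$ by Lemma \ref{lem:linear}.
By (F1) and \eqref{eq:sizes}, we have $|\cR|\le CU_\mu\jx^{-2N}\omega_2$ there, and $|\cR|\le C\mu^\sigma$ elsewhere.
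By \eqref{eq:norms}, the restriction of $\cR/\ep$ to $B_\rho$ has $H^{-N}$ norm at most $C\rho^{1/2}$.
Its restriction to the complement is bounded in $L^2$ for each fixed $\rho$.
Hence $\cR/\ep$ is precompact in $H^{-N}$.
Next, \eqref{eq:f} gives
\[
\|f\|_{H^{-N}}^2\le C\int_{\R^n}(1+|y|)^{-6N}(R+|y|)^{-4\sigma}\,dy\le CR^{-2\sigma-1}=o(\ep^2).
\]

Put $\ep':=\ep+\|w\|_{H^N}$ and $\tilde w:=\mu^\sigma w(\mu\,\cdot)/\ep'$.
On compact sets of the rescaled variable, the rescaled sources $f$ and $\cR$ are $O(R^{-2\sigma}+\mu^2J+\mu^{d_0})=o(\ep)$.
By (F5) and elliptic estimates, $\tilde w$ converges in $C^1_{\rm loc}$ to a solution $\phi\in\dot H^N$ of $(-\Delta)^N\phi=p\kappa U^{p-1}\phi$.
The functions $u$ and $W$ have the same value and gradient at the origin.
Lemma \ref{lem:split}(b) therefore gives
\[
|\tilde w(0)|+|\nabla\tilde w(0)|\le CR^{-2\sigma}/\ep\to0,
\]
and $\phi=0$ by (F3).
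Using this on $|x|\le\lambda\mu$, using (F5) outside, and letting $\lambda\to\infty$, we obtain
\[
\|qw\|_{H^{-N}}\le C\bigl\|(\mu/\jx)^{2N}\jx^{-N}w\bigr\|_{L^2}=o(\ep').
\]

The operators $P^{-1}\colon H^{-N}\to H^N$ converge in norm, so \eqref{eq:w} gives $w=-P^{-1}\cR+o(\ep')$ in $H^N$.
Thus $\ep'\le C\ep$, and $w/\ep$ has a convergent subsequence.
By (F5), $|x|^{-N}w/\ep$ then converges in $L^2$, which proves the last assertion.
\end{proof}

\section{Proof of the compactness theorem}\label{sec:proof}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that the solutions are not uniformly bounded, and keep the notation of Section \ref{sec:bubble}.
We apply \eqref{eq:pohozaev} to $u^{\rm in}$ with $\rho<r_0$ fixed, and examine its three terms.

The left side equals $\int(Z_\rho u^{\rm in})f\,dv_g$.
By Lemma \ref{lem:split}, \eqref{eq:f}, and dominated convergence,
\begin{equation}\label{eq:left}
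R^{2\sigma}\int(Z_\rho u^{\rm in})f\,dv_g\to p\kappa\beta\int_{\R^n}U^{p-1}(X+\sigma)U\,dy=-\sigma\sa\beta.
\end{equation}
For the annular term, Lemma \ref{lem:split}(a) gives
\begin{equation}\label{eq:annulus}
\mu^{-2\sigma}\cM_\rho(g,u^{\rm in})\to\sa^2\cM_\rho^\infty,\qquad\cM_\rho^\infty:=\cM_\rho\bigl(g_\xi,G_{g_\xi}(\xi,\cdot)\bigr).
\end{equation}

The remaining term is quadratic in $u^{\rm in}=W+w$.
By \eqref{eq:sizes}, $Xg=XK+O_*(\omega_2)$.
Since $T(\delta,U_\mu)=0$, the tensor $T(g,W)$ equals its part linear in $(K,\psi)$ up to $O(U_\mu^2\jx^{-2N}\omega_2)$.
By \eqref{eq:norms} and Theorem \ref{thm:coercive}, the part quadratic in $W$ is
\[
\cP_{\rho/\mu}\bigl(K(\mu\,\cdot)\bigr)+O\Bigl(\int_{B_\rho}(\omega_1+\omega_2)\omega_2\,d\mathfrak m\Bigr)\ge cJ^2-C\rho^{1/2}\ep^2
\]
for large $i$, with $c,C>0$ independent of $\rho$.
In the mixed part, we integrate by parts to remove all derivatives from $w$.
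This bounds it by
\[
C\int_{B_\rho}|w|\,U_\mu\jx^{-2N}(\omega_1+\omega_2)\,dx\le C\ep\|\jx^{-N}w\|_{L^2(B_\rho)}.
\]
In the part quadratic in $w$, the coefficient of $\pp^jw\,\pp^kw$ is $O_*(\jx^{2+j+k-2N})$, where $j+k\le2N$.
We integrate by parts until $j,k\le N$, and (F5) bounds this part by $C\rho^2\|w\|_{H^N}^2$.

Pass to a subsequence such that $R^{-2\sigma}/\ep^2\to\vartheta\in[0,1]$ and $r_*\to r_\infty$.
Then $J^2/\ep^2\to1-\vartheta$ and $\mu^{2\sigma}/\ep^2\to\vartheta r_\infty^{2\sigma}$.
Divide \eqref{eq:pohozaev} by $\ep^2$ and let $i\to\infty$.
The preceding estimates, \eqref{eq:left}, \eqref{eq:annulus}, and Lemma \ref{lem:error} give
\begin{equation}\label{eq:final}
c(1-\vartheta)+\vartheta\sigma\sa\beta+\vartheta r_\infty^{2\sigma}\sa^2\cM_\rho^\infty\le o(1)\quad\text{as }\rho\downarrow0.
\end{equation}
This is impossible if $\vartheta=0$.
It is also impossible if $r_\infty=0$, because then $\beta>0$ by Lemma \ref{lem:split}(c).
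In the remaining case $J=O(\mu^\sigma)$, so $H_d\to0$ for all $2\le d\le\sigma$.
Lemma \ref{lem:mass} then gives $\xi\in\cZ$ and $\cM_\rho^\infty\to\sigma m_g(\xi)>0$, where $m_g$ is the mass of the original metric.
This again contradicts \eqref{eq:final}.

The positive solutions of \eqref{eq:main} are therefore uniformly bounded, and hence bounded in $C^1$.
The Green representation gives $\|u\|_\infty\le C\|u\|_\infty^p$, so $\max u\ge c$ and $\int_Mu^p\ge c$.
Since $G_g\ge c$, it also gives $\min u\ge c$.
Schauder estimates now yield compactness in every $C^k(M)$.
\end{proof}

\appendix
\section{The first-order recurrence}\label{app:recurrence}
We write $\int e_a$ as a finite hypergeometric sum and then telescope.
Telescoping is also used in \cite{GKWnon}, for different sums.
The hyperbolic extension below is the one in \cite{GZ}.
We use two classical identities \cite{AAR}, those of Clausen and of Chu--Vandermonde:
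\begin{gather*}
{}_2F_1(\alpha,\beta;\alpha+\beta+\tfrac12;x)^2={}_3F_2(2\alpha,2\beta,\alpha+\beta;2\alpha+2\beta,\alpha+\beta+\tfrac12;x),\\
{}_2F_1(-j,\alpha;\beta;1)=(\beta-\alpha)_j/(\beta)_j.
\end{gather*}

\begin{proof}[Proof of Lemma \ref{lem:recurrence}]
On the hyperbolic half-space $\{(y,\lambda):\lambda>0\}$, consider the equation $\Delta_{\mathbb H}\phi=\sigma(\sigma-n)\phi$ modulo $\lambda^{\sigma+2N}$.
Its unique solution of the form $\lambda^\sigma(U+O(\lambda^2))$ is
\[
\phi=\sum_{j=0}^{N-1}\frac{\lambda^{\sigma+2j}U_j}{4^jj!\,(1-N)_j}.
\]
Squaring gives $S=(-4)^{N-1}((N-1)!)^2\,[\lambda^{n-2}]\phi^2$, where the brackets extract a coefficient.

Let $\mathsf c:=(1+|y|^2+\lambda^2)/(2\lambda)$ and $\mathsf s:=(\mathsf c^2-1)^{1/2}$ be the hyperbolic cosine and sine of the distance to $(0,1)$.
Then $\mathsf s^{-1}=\lambda\Omega+O(\lambda^3)$ and
\[
\Delta_{\mathbb H}\mathsf s^{-k}=k(k-n)\mathsf s^{-k}+k(k+1-n)\mathsf s^{-k-2}.
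\]
By uniqueness, $\phi$ agrees modulo $\lambda^{\sigma+2N}$ with the first $N$ terms of the series
\[
\mathsf s^{-\sigma}\,{}_2F_1\bigl(\tfrac\sigma2,\tfrac{1-v-N}2;1-N;-\mathsf s^{-2}\bigr).
\]
Clausen's identity holds for these coefficients by continuity in the parameters.
Hence
\begin{equation}\label{eq:Ssum}
S=(-4)^{N-1}((N-1)!)^2\sum_{i=0}^{N-1}\frac{(-1)^i(\sigma)_i(1-v-N)_i(\frac12-N)_i}{(1-2N)_i(1-N)_i\,i!}\,[\lambda^{n-2}]\mathsf s^{-2\sigma-2i}.
\end{equation}
The term with $i=N-1$ is $N\kappa\Omega^{n-2}/(v(v-1))$.

Put $j:=N-1-i$ and $k:=\sigma+i=v-1-j$.
The beta integral and the duplication formula give
\[
\int_{\R^n}|y|^{2a-2}[\lambda^{n-2}]\mathsf c^{-2k}\,dy=C_{n,a}\frac{(-1)^j\Gamma(k-a)}{j!\,\Gamma(k)\Gamma(k+\frac12)}.
\]
Since $\mathsf s^{-2k}=\sum_m(k)_m\mathsf c^{-2k-2m}/m!$, replacing $\mathsf c$ by $\mathsf s$ multiplies this by
\[
{}_2F_1(-j,k-a;k+\tfrac12;1)=(a+\tfrac12)_j/(k+\tfrac12)_j.
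\]
We now integrate \eqref{eq:Ssum} against $|y|^{2a-2}$ and take ratios of consecutive terms, starting from $j=0$.
The result is
\[
\int e_a=\frac{N\kappa}n\bigl(1+(n-1)a\,s_a\bigr)\int|y|^{2a}\Omega^n,
\]
where
\[
s_a:=\sum_{j=0}^{N-1}t_j(a),\qquad t_j(a):=\frac1{v-a-1}\prod_{l=1}^j\frac{(N^2-l^2)(a+l-\frac12)}{(v+l)(l+\frac12)(v-a-1-l)}.
\]
The last integral is $\Gamma(v+a)\Gamma(v-a)$ times a positive constant depending only on $n$.
So the formula of the lemma holds with $c_a=(1+(n-1)a\,s_a)/(2a+1)$.
All $t_j(a)$ are positive, and keeping only $t_0(a)$ gives $c_a\ge(v-1)/(v-a-1)$.

It remains to check \eqref{eq:recurrence}.
Put $D_a:=(v-a)^2-N^2$, $F_N:=0$, and
\[
F_j:=\frac{(2a-1)(v+j)(j+\frac12)(v-a-1-j)}{a+j-\frac12}\,t_j(a),\qquad0\le j<N.
\]
Then $F_0=v$, and the definition of $t_j$ gives
\[
F_{j+1}=(2a-1)\bigl(N^2-(j+1)^2\bigr)t_j(a),\qquad
t_j(a-1)=\frac{(a-\frac12)(v-a-1-j)}{(a+j-\frac12)(v-a)}\,t_j(a).
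\]
It follows that
\[
F_j-F_{j+1}=(2a-1)D_at_j(a)-(a-1)(v-a)(n+1-2a)t_j(a-1).
\]
Summation gives $(2a-1)D_as_a=(a-1)(v-a)(n+1-2a)s_{a-1}+v$.
In terms of $c_a$ and $c_{a-1}$, this is \eqref{eq:recurrence}.
\end{proof}

\section{Positivity of the matrix}\label{app:matrix}
We prove Lemma \ref{lem:matrix}.
The matrix $\sM$ has an even block, with indices $2,4,\ldots<\sigma$, and an odd block, with indices $3,5,\ldots<\sigma$.
The sums in \eqref{eq:matrix} for $m=0,\dots,4$ are
\begin{gather*}
\nu_d,\qquad\nu_{d+1}-\nu_d,\qquad\nu_{d+2}-4\nu_{d+1}+6\nu_d,\qquad\nu_{d+3}-9\nu_{d+2}+36\nu_{d+1}-60\nu_d,\\
\nu_{d+4}-16\nu_{d+3}+120\nu_{d+2}-480\nu_{d+1}+840\nu_d.
\end{gather*}

\subsection{Blocks of size at most three}
These are the even blocks with $\sigma\le8$ and the odd blocks with $\sigma\le9$.
We treat all $N$ at once.
The matrix with entries $\Gamma(v+\frac{d+d'}2)$ is a Gram matrix with positive diagonal.
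By the Schur product theorem, we may omit this factor from \eqref{eq:matrix}.

Write $\varrho_a:=\nu_a/\nu_{a-1}=a^2\tau_a/(\sigma-a)$, which defines $\tau_a$.
The inequality in Lemma \ref{lem:recurrence} gives $0<v^2-N^2\le(v+1)(v-a)c_{a-1}$.
Inserting this in \eqref{eq:recurrence} yields
\begin{equation}\label{eq:tau}
\frac a{2a+1}\le\frac{2a}{2a+1}\cdot\frac{v+\frac12-a}{v+N-a}\le\tau_a\le\frac{v+1-a}{v+N-a}\le1.
\end{equation}
For $1<s:=\sigma-a\le6$, it follows that
\[
\frac{\varrho_{a+1}}{\varrho_a}\ge\frac{2(a+1)^3}{a^2(2a+3)}\cdot\frac s{s-1}\cdot\frac{(s+N-\frac12)(s+2N)}{(s+N+1)(s+2N-1)}\ge\frac{2(a+1)^3}{a^2(2a+3)}\cdot\frac{s-\frac12}{s-1}.
\]
The second inequality is equivalent to $(N-2)s\le(N+1)(2N-1)$.
Whenever the ratios are defined, we conclude that
\begin{equation}\label{eq:growth}
\frac{\varrho_{a+1}}{\varrho_a}\ge1.65\quad(\sigma\le8,\ a=3,4,5),\qquad
\frac{\varrho_{a+1}}{\varrho_a}\ge1.55\quad(\sigma\le9,\ a=4,5,6).
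\end{equation}

Let $d\in\{2,3\}$ be the first index of the block.
A block of size one is positive.
A block of size two is positive definite if $(\varrho_{d+1}-1)^2<\varrho_{d+1}\varrho_{d+2}$.
This holds because $\varrho_{d+2}>\varrho_{d+1}>\frac12$.

For size three, put $\Pi:=(\varrho_{d+1}\varrho_{d+2})^{1/2}$ and $\Pi':=(\varrho_{d+3}\varrho_{d+4})^{1/2}$.
After scaling to unit diagonal, the off-diagonal entries are
\[
\alpha_1=\frac{\varrho_{d+1}-1}\Pi,\qquad\alpha_2=\frac{\Pi+(6-4\varrho_{d+1})/\Pi}{\Pi'},\qquad\alpha_3=\frac{\varrho_{d+3}-1}{\Pi'}.
\]
Here $\alpha_2>0$ because $\Pi>\varrho_{d+1}$, and $\alpha_3>0$ by \eqref{eq:tau}.
We show that $(\alpha_1,\alpha_2,\alpha_3)$ lies in one of three boxes:
\begin{center}
\begin{tabular}{lccc}\toprule
case&$\alpha_1$&$\alpha_2$&$\alpha_3$\\\midrule
odd&$[0,\,0.63]$&$[0,\,0.46]$&$[0,\,0.77]$\\
even, $\varrho_3\ge0.9$&$[-0.08,\,0.48]$&$[0,\,0.58]$&$[0,\,0.74]$\\
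even, $\varrho_3<0.9$&$[-0.196,\,0]$&$[0,\,0.653]$&$[0,\,0.608]$\\\bottomrule
\end{tabular}
\end{center}
This suffices, because the determinant $1-\alpha_1^2-\alpha_2^2-\alpha_3^2+2\alpha_1\alpha_2\alpha_3$ is concave in each variable and exceeds $0.009$ at every vertex of these boxes.

In the odd case, $7.5\le\sigma\le9$, and \eqref{eq:tau} gives $\frac{64}{45}\le\varrho_4\le\frac{32}7$ and $\varrho_6\le24$.
By \eqref{eq:growth}, we have $\Pi^2>3$ and
\[
0\le\alpha_1\le\frac{25/32}{\sqrt{1.55}},\qquad\alpha_2\le\frac{1+14/135}{1.55^2},\qquad\alpha_3\le\frac{23/24}{\sqrt{1.55}}.
\]

In the even case, $6.5\le\sigma\le8$, and \eqref{eq:tau} gives
\[
\tfrac{27}{35}\le\varrho_3\le\tfrac{18}7,\qquad\varrho_4\ge\tfrac{16}9,\qquad\tfrac{125}{33}\le\varrho_5\le\tfrac{50}3,\qquad\varrho_6\ge\tfrac{108}{13}.
\]
With \eqref{eq:growth}, this gives $\alpha_1\le0.48$, $\alpha_3\le0.74$, and $\Pi'\ge\max\{5.609,\,2.72\,\Pi\}$.
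Suppose that $\varrho_3\ge t$, where $t=0.9$ or $t=\frac{27}{35}$.
Then $\Pi\ge\frac43\sqrt t$, and
\[
\alpha_1\ge-\frac{3(1-t)}{4\sqrt t},\qquad\alpha_2\le\frac{\Pi+(6-4t)/\Pi}{\max\{5.609,\,2.72\,\Pi\}}.
\]
The last expression is convex in $\Pi$ up to $5.609/2.72$ and decreasing afterwards.
Evaluating it at that point and at $\frac43\sqrt t$ gives the stated bounds for $\alpha_2$.

Only the bound for $\alpha_3$ in the last box remains.
If $\varrho_3<0.9$, then $\frac37\le\tau_3<(\sigma-3)/10\le\frac12$, so $\sigma\in\{7.5,8\}$.
By \eqref{eq:tau}, $(v-\frac52)/(v+N-3)\le\frac76\tau_3<\frac34$.
Subtracting $\frac32$ from the numerator and $2$ from the denominator decreases this fraction, so $\tau_5\le\frac76\tau_3$.
Thus
\[
\varrho_5<\frac{35(\sigma-3)}{12(\sigma-5)},\qquad\varrho_6\ge\frac{216}{13(\sigma-6)}.
\]
For both values of $\sigma$, these bounds give $\alpha_3<0.608$.

\subsection{The remaining blocks}
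Within \eqref{eq:range}, larger blocks occur only for the $35$ pairs $(N,n)$ with $\sigma>8$.
For each of them, we run \eqref{eq:recurrence} for at most ten steps and form the block \eqref{eq:matrix}, now including the gamma factor.
We scale the block to unit diagonal and denote its leading principal minors by $\Delta_j$.
In all cases $\Delta_2>0.78$.
Table \ref{tab:minors} lists the other minors.
They are all positive, so Sylvester's criterion completes the proof of Lemma \ref{lem:matrix}.

\begin{table}[ht]
\centering\small
\begin{tabular}{ccll}\toprule
$n-2N$&block&minor&values for $N=1,2,3,\ldots$\\\midrule
17&even&$\Delta_3$&615, 626, 627, 618, 601, 578, 552, 524, 495,\\
&&&466, 437, 410, 384, 358, 334, 312, 290\\
&&$\Delta_4$&447, 438, 432, 417, 394, 365, 333, 298, 263,\\
&&&228, 194, 161, 129, 99, 70, 43, 17\\\midrule
18&even&$\Delta_3$&617, 618, 604, 577, 540, 497, 449, 400\\
&&$\Delta_4$&368, 343, 311, 266, 210, 145, 76, 4\\\midrule
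19&even&$\Delta_3$&616, 601, 567, 517, 454\\
&&$\Delta_4$&315, 265, 197, 108, 0.11\\
&odd&$\Delta_3$&456, 478, 501, 521, 539\\
&&$\Delta_4$&321, 327, 345, 362, 377\\\midrule
20&even&$\Delta_3$; $\Delta_4$&606, 571, 511;\quad 263, 178, 58\\
&odd&$\Delta_3$; $\Delta_4$&463, 488, 511;\quad 265, 271, 285\\\midrule
21&even&$\Delta_3$; $\Delta_4$; $\Delta_5$&585;\quad 197;\quad 113\\
&odd&$\Delta_3$; $\Delta_4$&475;\quad 239\\\midrule
22&even&$\Delta_3$; $\Delta_4$; $\Delta_5$&548;\quad 106;\quad 5\\
&odd&$\Delta_3$; $\Delta_4$&489;\quad 226\\\bottomrule
\end{tabular}
\medskip
\caption{Leading minors of the scaled blocks, in units of $10^{-3}$, with error less than one unit in the last digit shown.}
\label{tab:minors}
\end{table}

The table comes from direct decimal evaluation and involves no symbolic computation.
Rounding is harmless.
The recurrence adds only positive terms, and the cofactors of a positive definite matrix with unit diagonal have modulus at most one.
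Four decimal places in the scaled entries therefore decide every sign, except for the even block at $(N,n)=(5,29)$, where six suffice.
In that case, $c_2,\dots,c_8$ are
\[
1.4648733,\ \ 1.8623578,\ \ 2.4842862,\ \ 3.5462514,\ \ 5.6014795,\ \ 10.433051,\ \ 26.532008,
\]
and the scaled block is
\[
\begin{pmatrix}
1&-0.003438&0.507316&-0.220376\\
-0.003438&1&0.535584&0.166502\\
0.507316&0.535584&1&0.624777\\
-0.220376&0.166502&0.624777&1
\end{pmatrix}.
\]
Its pivots are $1$, $0.99999$, $0.45391$, and $0.00025$.
As a consistency check, the small minors at $(5,29)$, $(8,34)$, and $(17,51)$ match the determinant crossings just above these dimensions in \cite[Figure 1]{GKW}.

\begin{thebibliography}{99}
\bibitem{ATWZ} M. Ahmedou, Z. Tang, H. Wang, and B. Zhang, \emph{Compactness of solutions to the CR Yamabe problem}, arXiv:2612.32207.
\bibitem{AAR} G. E. Andrews, R. Askey, and R. Roy, \emph{Special Functions}, Cambridge University Press, 1999.
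\bibitem{Branson} T. Branson, \emph{Sharp inequalities, the functional determinant, and the complementary series}, Trans. Amer. Math. Soc. \textbf{347} (1995), 3671--3742.
\bibitem{Brendle07} S. Brendle, \emph{Convergence of the Yamabe flow in dimension 6 and higher}, Invent. Math. \textbf{170} (2007), 541--576.
\bibitem{Brendle08} S. Brendle, \emph{Blow-up phenomena for the Yamabe equation}, J. Amer. Math. Soc. \textbf{21} (2008), 951--979.
\bibitem{BM} S. Brendle and F. C. Marques, \emph{Blow-up phenomena for the Yamabe equation II}, J. Differential Geom. \textbf{81} (2009), 225--250.
\bibitem{CGS} L. Caffarelli, B. Gidas, and J. Spruck, \emph{Asymptotic symmetry and local behavior of semilinear elliptic equations with critical Sobolev growth}, Comm. Pure Appl. Math. \textbf{42} (1989), 271--297.
\bibitem{Druet} O. Druet, \emph{Compactness for Yamabe metrics in low dimensions}, Int. Math. Res. Not. (2004), no. 23, 1143--1191.
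\bibitem{FG} C. Fefferman and C. R. Graham, \emph{The Ambient Metric}, Ann. of Math. Stud. 178, Princeton University Press, 2012.
\bibitem{GKW46} L. Gong, S. Kim, and J. Wei, \emph{Compactness and non-compactness theorems of the fourth- and sixth-order constant $Q$-curvature problems}, preprint, 2025.
\bibitem{GKWnon} L. Gong, S. Kim, and J. Wei, \emph{Noncompactness for the constant $Q_{2N}$-curvature problem}, arXiv:2610.07992.
\bibitem{GKW} L. Gong, S. Kim, and J. Wei, \emph{An ambient metric framework for sharp compactness of the constant $Q_{2N}$-curvature problem}, arXiv:2611.06551.
\bibitem{GJMS} C. R. Graham, R. Jenne, L. J. Mason, and G. A. J. Sparling, \emph{Conformally invariant powers of the Laplacian, I: Existence}, J. London Math. Soc. (2) \textbf{46} (1992), 557--565.
\bibitem{GZ} C. R. Graham and M. Zworski, \emph{Scattering matrix in conformal geometry}, Invent. Math. \textbf{152} (2003), 89--118.
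\bibitem{KMS} M. A. Khuri, F. C. Marques, and R. M. Schoen, \emph{A compactness theorem for the Yamabe problem}, J. Differential Geom. \textbf{81} (2009), 143--196.
\bibitem{LP} J. M. Lee and T. H. Parker, \emph{The Yamabe problem}, Bull. Amer. Math. Soc. \textbf{17} (1987), 37--91.
\bibitem{LX} Y. Y. Li and J. Xiong, \emph{Compactness of conformal metrics with constant $Q$-curvature. I}, Adv. Math. \textbf{345} (2019), 116--160.
\bibitem{MP} S. Mazumdar and B. Premoselli, \emph{Compactness of conformal metrics with constant $Q$-curvature of higher order}, arXiv:2510.00888.
\bibitem{Schoen} R. M. Schoen, \emph{On the number of constant scalar curvature metrics in a conformal class}, in Differential Geometry, Pitman Monogr. Surveys Pure Appl. Math. 52, Longman, 1991, 311--320.
\bibitem{WX} J. Wei and X. Xu, \emph{Classification of solutions of higher order conformally invariant equations}, Math. Ann. \textbf{313} (1999), 207--228.
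\bibitem{WZ} J. Wei and C. Zhao, \emph{Non-compactness of the prescribed $Q$-curvature problem in large dimensions}, Calc. Var. Partial Differential Equations \textbf{46} (2013), 123--164.
\end{thebibliography}
\end{document}
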